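\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\textnormal{cost}}
\newcommand{\cut}{\textnormal{cut}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}

\title{A Better-than-$2$ Approximation for $k$-Median:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
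\maketitle

\begin{abstract}
Buhai et al.\ recently obtained a $1.95$-approximation for metric $k$-median from a greedy algorithm with general bids, a log-adaptive version of it, and a separate algorithm for stable instances. Concurrently, OpenAI reached $1+2/e+\eps$ by iterative LP rounding. That route has two difficult steps: moving the LP solution onto a constant grid, and a comparison inequality whose proof ends in polynomial certificates.

We give a short proof of the $1.95$ bound, and in fact of $1.94+\eps$, by iterative rounding with neither of these steps. One round of merging nearby facilities replaces the grid. A piecewise linear inequality in two variables, checked in a few lines, replaces the comparison inequality. Apart from linear programming, the only result used without proof is the reduction of Li and Svensson from $k+O(1)$ centers to $k$ centers.
\end{abstract}

\section{Introduction}

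An instance of metric $k$-median consists of clients $D$, facilities $\FF$, a metric $d$ on $D\cup\FF$, and an integer $k\ge1$. We must open a set $\SS\subseteq\FF$ of at most $k$ facilities, and we pay
\[
  \cost(\SS)=\sum_{j\in D}d(j,\SS),\qquad\text{where } d(j,\SS)=\min_{i\in\SS}d(i,j).
\]
Let $\opt$ be the least possible cost. Approximating it within a constant below $1+2/e$ is hard~\cite{JMS02}.

The first constant factor~\cite{CGTS02} was improved by primal-dual and greedy algorithms~\cite{JV01,JMS02} and by local search~\cite{AGK04}. Li and Svensson~\cite{LS16} then showed that a constant number of surplus centers can be removed at almost no cost. The factor $2+\eps$ was reached by Cohen-Addad, Grandoni, Lee, Schwiegelshohn and Svensson~\cite{CGL25} with a greedy algorithm, and again by Byrka, Guo, Hu, Li, Wan and Wang~\cite{BGH26a} with iterative randomized rounding.

Both approaches have now passed the factor $2$. On the greedy side, Buhai et al.~\cite{BCF26a,BCF26b} prove the factor $1.95$. They fit dual solutions to exponentially many factor-revealing LPs, transfer the bound to an algorithm with $k+O(\log n)$ centers, and treat stable instances in a second paper. On the rounding side, OpenAI~\cite{OAI26a} obtains $1+2/e+\eps$. That proof puts the LP solution on a constant grid, rounds it in batches, and bounds the cost by a comparison inequality that rests on an appendix of polynomial certificates. Byrka et al.~\cite{BGH26b} dispense with batches and obtain $1.9999$, but they keep the grid. Hajiaghayi, Mahdian and Mirrokni~\cite{HMM26} simplify OpenAI's rounding for facility location, where the number of centers is unconstrained, but they keep the comparison inequality. We show that the factor $1.95$ needs neither.

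\subsection{Our Contribution}

We give a new proof of the main theorem of~\cite{BCF26a}, with a slightly smaller constant.

\begin{theorem}\label{thm:main}
For every fixed $\eta>0$, a randomized polynomial-time algorithm finds, with probability at least $1-2^{-n}$, a set of at most $k$ facilities of cost at most $(1.94+\eta)\cdot\opt$. Here $n=|D|+|\FF|$. In particular, the factor $1.95$ is achievable.
\end{theorem}

The gain is in simplicity, and we do not recover the factor of~\cite{OAI26a}. The algorithm has three steps:
\begin{enumerate}[(i)]
\item Solve the standard LP, and merge each tight cluster of fractional facilities into one facility.
\item Repeatedly open a random facility and close a random set of facilities around it. A small bias in these choices keeps the number of centers at $k+O(1)$.
\item Remove the surplus centers with the reduction of~\cite{LS16}.
\end{enumerate}
Two new arguments make the analysis short.

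\paragraph{No grid.}
The bias in step~(ii) harms a client a little whenever one of its facilities closes. In~\cite{BGH26b} this loss is controlled by making all nonzero LP values at least a constant, which requires a coupled rounding of clusters and the facilities that supply them. We observe that a facility of LP value $y_i$ is \emph{ever} closed with probability at most $2(1-y_i)$. Tiny LP values are then harmless, unless almost a full unit of opening lies very near a client and is split among several facilities. Step~(i) removes this case.

\paragraph{No comparison inequality.}
We use one fixed potential, and we bound its quadratic term from below by a cut function with the symmetric weights $\min\{d(i,j),d(h,j)\}$. The expected change of the potential can then be bounded separately for each pair of facilities that serve the client $j$. What remains is Claim~\ref{clm:pair}.

\subsection{Further Related Work}

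Step~(ii) is built from earlier ideas, which we list here. All of them are proved below in the form we need.

\paragraph{Iterative rounding.}
The process that opens one facility and closes one unit of mass on average is due to~\cite{BGH26a}, as is its analysis by a potential for each client. Splitting large moves, biasing moves by their sign, and counting centers with an exponential supermartingale come from~\cite{BGH26b}. That paper also minimizes its potential over subsets of a client's facilities.

\paragraph{Tapered closing.}
Closing probabilities that taper with distance are due to~\cite{OAI26a}, and so is a potential whose coefficient depends on the client's surviving mass. We use the taper in the form given in~\cite[Section~3]{HMM26}, with its parameter frozen. Lemma~\ref{lem:backup} follows that section too, as does the way Section~\ref{sec:drift} weighs two bounds against each other so that the backup distance cancels.

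\paragraph{Clustering LP solutions.}
Grouping facilities around separated clients and sampling one facility per group is a classical device; see~\cite{CS03,CL12}. Step~(i) is a variant in which the sampled facility stays fractional.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} describes the rounding and bounds the number of centers. Section~\ref{sec:guarantee} derives Theorem~\ref{thm:main} from two lemmas, which are proved in Sections~\ref{sec:merge} and~\ref{sec:cost}.

\subsection*{AI Acknowledgment}

This paper was written by an AI model. Its proofs are meant to be checked by hand and have not been formally verified.

\section{Preliminaries}\label{sec:prelim}

Distances are rational. After deleting duplicates, distinct facilities are at positive distance. We write $[a]^+=\max\{a,0\}$ and $\BB(j,r)=\{i\in\FF:d(i,j)\le r\}$. For a vector $y$ and a set $\KK$ of facilities, $y(\KK)=\sum_{i\in\KK}y_i$. Two constants are fixed throughout:
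\[
  \rho=1.94,\qquad \lambda=0.2 .
\]

\paragraph{Fractional solutions.}
A \emph{fractional solution} is a pair $(x,y)$ with
\[
  y(\FF)\le k,\qquad \sum_{i\in\FF}x_{ij}=1\quad(j\in D),\qquad 0\le x_{ij}\le y_i\le1\quad(i\in\FF,\ j\in D).
\]
Client $j$ pays $C_j(x)=\sum_i x_{ij}d(i,j)$. Linear programming gives a fractional solution with $\sum_jC_j(x)\le\opt$ in polynomial time.

\begin{definition}[Fragmentation]
Let $M_j(x)=\max\{d(i,j):x_{ij}>0\}$. The \emph{fragmentation} of client $j$ is
\[
  \sigma_j(x)=M_j(x)\sum_{i\in\FF}x_{ij}(1-x_{ij}).
\]
\end{definition}

\paragraph{Surplus centers.}
We use the following reduction, which holds for every approximation ratio.

\begin{theorem}[{\cite[Theorem~4]{LS16}}]\label{thm:LS}
Fix $\alpha>1$. Suppose that an algorithm $\mathcal A$ returns, on every instance, at most $k+c$ facilities of cost at most $\alpha\cdot\opt$. Then for every $\delta>0$ there is an $(\alpha+\delta)$-approximation for $k$-median that calls $\mathcal A$ as a subroutine and takes $n^{O(c/\delta)}$ times the running time of $\mathcal A$.
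\end{theorem}

\section{Rounding Algorithm with Tapered Closing}\label{sec:alg}

The algorithm receives a fractional solution $(x,y)$ and a rational $\eps\in(0,1/2]$, and it modifies only $y$. A facility $i$ is \emph{open} if $y_i=1$, \emph{closed} if $y_i=0$, and \emph{fractional} otherwise. Let $\SS$ be the current set of open facilities, which will never be empty, and let $Y=y(\FF)$.

For a fractional facility $i$ and any $s\in\FF$, put
\begin{equation}\label{eq:p}
  p_{si}=\min\Bigl\{1,\ \frac1\lambda\Bigl[1-\frac{d(s,i)}{R_i}\Bigr]^+\Bigr\},
  \qquad\text{where $R_i>0$ is least such that}\quad \sum_{s\in\FF}y_s\,p_{si}=1 .
\end{equation}
As a function of $R_i$, the sum is continuous and non-decreasing. It equals $y_i<1$ for small $R_i$ and $Y\ge1$ for large $R_i$, and it is piecewise linear in $1/R_i$. So $R_i$ exists and can be computed in polynomial time. The definition gives $p_{ii}=1$ and
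\begin{equation}\label{eq:taper}
  d(s,i)\le(1-\lambda p_{si})R_i\ \text{ if }p_{si}>0,\qquad\quad
  d(s,i)\ge(1-\lambda p_{si})R_i\ \text{ if }p_{si}<1 .
\end{equation}

\begin{algorithm}[H]
\caption{Rounding with Tapered Closing}\label{alg:round}
\textbf{Initialization:} Set $y_s\gets1$ for one arbitrary facility $s$.

\textbf{While} some facility is fractional:
\begin{enumerate}
\item Compute~\eqref{eq:p} for the current $y$. Draw a \emph{pivot} $s$ with probability $y_s/Y$. Form a set $\KK$ by including each fractional $i$ independently with probability $p_{si}$.
\item Cut $\KK$ greedily into \emph{blocks} $\KK_1,\dots,\KK_q$, where $1\le q\le n$, such that $4/\eps\le y(\KK_t)<4/\eps+1$ for $t<q$, and $y(\KK_q)<4/\eps$. The last block may be empty.
\item Let $\Delta_t=\mathbf 1[s\text{ is fractional}]-y(\KK_t)$. Let $a_t=1-\eps$ if $\Delta_t>0$, and $a_t=1$ otherwise.
\item Select at most one block, selecting $\KK_t$ with probability $a_t/n$. If $\KK_t$ is selected, perform the \emph{move} $(s,\KK_t)$: set $y_i\gets0$ for all $i\in\KK_t$, and then set $y_s\gets1$.
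\end{enumerate}
\textbf{Output} $\SS$.
\end{algorithm}

Open and closed facilities never change again, and a fractional facility keeps its initial value until it is opened or closed. The move $(s,\KK_t)$ closes $\KK_t\setminus\{s\}$ and increases $Y$ by at most $\Delta_t$.

\subsection{Motivation for the Taper}

The following picture is not used in the proofs. Let a client be served by many tiny facilities, each at distance $1$ from it and at distance $2$ from the others. In~\cite{BGH26a}, a facility is closed by any pivot in its nearest unit of opening. All of the client's facilities may choose the same outside unit, at distance $2$ from them and $3$ from the client. With probability $1/2$ that unit supplies a pivot first and closes them all, so the client may pay $2$ on average.

With the taper, a pivot that is sure to close $i$ lies within $0.8R_i$ of it, and so leaves the client a nearer open facility. A pivot at distance almost $R_i$ closes only a few of the client's facilities, and the others get another chance to open. The potential of Section~\ref{sec:cost} records both gains.

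\subsection{Algorithm Properties}

\begin{lemma}\label{lem:close}
The expected number of iterations is at most $2n^3$. A facility with initial value $y_i$ is closed at the end with probability at most $2(1-y_i)$.
\end{lemma}
\begin{proof}
Consider an iteration in which $i$ is fractional. By~\eqref{eq:p} and $p_{ii}=1$,
\[
  \Pr[i\in\KK]=1/Y,\qquad \Pr[i\in\KK\text{ and }s\ne i]=(1-y_i)/Y .
\]
The block containing $i$ is selected with probability between $1/(2n)$ and $1/n$. So $i$ stops being fractional with probability at least $1/(2nY)\ge1/(2n^2)$, which gives the first statement. It is closed with probability at most $(1-y_i)/(nY)$, which is at most $2(1-y_i)$ times the probability that it stops being fractional. Summing over the iterations gives the second statement.
\end{proof}

\begin{lemma}\label{lem:backup}
Once a facility $i$ with $x_{ij}>0$ has been closed, $d(j,\SS)\le4M_j(x)$.
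\end{lemma}
\begin{proof}
Write $M=M_j(x)$. If $M=0$, then $j$ is served by a single facility, which is open from the start. Otherwise consider the first move that closes such an $i$. Before it, the facilities serving $j$ have total value at least $1$ and lie within distance $2M$ of $i$. Hence $R_i\le2M/(1-\lambda)\le3M$. By~\eqref{eq:taper}, the pivot of the move is within $M+R_i\le 4M$ of $j$.
\end{proof}

\begin{lemma}[Number of centers]\label{lem:count}
With probability at least $1-\eps$, the output satisfies $|\SS|\le k+1+20\eps^{-2}\ln(1/\eps)$.
\end{lemma}
\begin{proof}
Let $\theta=\eps^2/20$. We show that $e^{\theta Y}$ is a supermartingale. Since $Y\le k+1$ after initialization and $Y=|\SS|$ at the end, the lemma then follows from Markov's inequality.

Put $f_t=a_t(e^{\theta\Delta_t}-1)/\theta$. In one iteration the expected increase of $e^{\theta Y}$ is at most $\frac{\theta}{n}e^{\theta Y}\,\E[\sum_tf_t]$. As $|\theta\Delta_t|\le\eps/4$, we have $f_t\le a_t\Delta_t(1+\theta\Delta_t)$. Therefore
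\[
  f_t\le(1-\eps)(1+\eps/4)\Delta_t\ \text{ if }\Delta_t>0,\qquad\quad
  f_t\le(1-\eps/4)\Delta_t\ \text{ if }\Delta_t\le0 .
\]
For the last block, either case gives $f_q\le(1-\eps/2)\Delta_q$. For $t<q$ we have $\Delta_t\le1-y(\KK_t)\le-(1-\eps/4)\,y(\KK_t)$, so $f_t\le-(1-\eps/2)\,y(\KK_t)$. Adding up,
\[
  \sum_{t=1}^qf_t\le(1-\eps/2)\bigl(\mathbf 1[s\text{ is fractional}]-y(\KK)\bigr).
\]
The right-hand side has mean zero, because each fractional $i$ is the pivot with probability $y_i/Y$ and belongs to $\KK$ with probability $1/Y$.
\end{proof}

\section{Approximation Guarantees}\label{sec:guarantee}

The cost analysis consists of two lemmas. The first makes the fragmentation of every client comparable to its LP cost. The second shows that the bias costs only a small multiple of the fragmentation.

\begin{lemma}[Merging]\label{lem:merge}
Let $0<\delta\le1/27$. From a fractional solution $(x,y)$ we can sample, in expected polynomial time, a fractional solution $(x',y')$ such that for every client $j$,
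\[
  \E[C_j(x')]\le(1+18\delta)\,C_j(x),\qquad\text{and always}\quad \sigma_j(x')\le4C_j(x)/\delta .
\]
\end{lemma}

\begin{lemma}[Connection cost]\label{lem:cost}
On any fractional solution $(x,y)$, the output of Algorithm~\ref{alg:round} satisfies $\E[d(j,\SS)]\le\rho\,C_j(x)+8\eps\,\sigma_j(x)$ for every client $j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a rational $\delta\in(0,1/27]$. Apply Lemma~\ref{lem:merge} to an optimal fractional solution, and run Algorithm~\ref{alg:round} on the result with $\eps=\delta^2$. By Lemma~\ref{lem:close} this takes expected polynomial time; bit lengths do not grow, since values change only to $0$ or $1$. The two lemmas give
\[
  \E[\cost(\SS)]\le\bigl(\rho(1+18\delta)+32\delta\bigr)\opt\le(1.94+67\delta)\,\opt .
\]
Let $\alpha=(1+\delta)(1.94+67\delta)$ and $c=1+\lceil40\delta^{-4}\ln(1/\delta)\rceil$. By Markov's inequality and Lemma~\ref{lem:count}, we have both $\cost(\SS)\le\alpha\cdot\opt$ and $|\SS|\le k+c$ with probability at least $\delta/(1+\delta)-\delta^2\ge\delta/2$. If we abort after $4/\delta$ times the bound on the expected running time, this probability is still at least $\delta/4$.

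Repeat polynomially many times and keep the cheapest set of size at most $k+c$. Use this procedure as $\mathcal A$ in Theorem~\ref{thm:LS}. It is called polynomially many times, so with enough repetitions all calls succeed with probability at least $1-2^{-n}$. The resulting factor $\alpha+\delta$ tends to $1.94$ as $\delta\to0$, and it is below $1.95$ for $\delta=10^{-4}$.
\end{proof}

\section{Merging Procedure}\label{sec:merge}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Let $r_j$ be the least radius with $y(\BB(j,r_j))\ge1$. Note that $r_\ell\le d(\ell,j)+r_j$ for all clients $\ell,j$. Reassigning each client to its nearest unit of opening does not increase $C_j$. So we may assume that $x_{ij}=y_i$ if $d(i,j)<r_j$, and $x_{ij}=0$ if $d(i,j)>r_j$.

\paragraph{The groups.}
The \emph{core} of $j$ is $\HH_j=\BB(j,\delta r_j)$. Call $j$ \emph{concentrated} if $r_j>0$ and $y(\HH_j)>1/2$. Scan the concentrated clients by non-increasing $r_j$, and make a client a \emph{leader} if its core is disjoint from the cores of all earlier leaders. The \emph{group} of a leader $\ell$ is $\GG_\ell=\BB(\ell,3\delta r_\ell)$; it has $1/2<y(\GG_\ell)<1$.

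The core of a concentrated client $j$ meets the core of some leader $\ell$ with $r_\ell\ge r_j$, and then $\HH_j\subseteq\GG_\ell$. Moreover, the groups are disjoint. Indeed, if $\GG_\ell$ met $\GG_{\ell'}$ with $r_{\ell'}\le r_\ell$, then $\BB(\ell,7\delta r_\ell)$ would contain both cores. It would have value more than $1$, contradicting the definition of $r_\ell$.

In each group $\GG_\ell$, choose one facility $h$ with probability $y_h/y(\GG_\ell)$. Move to $h$ all the opening in $\GG_\ell$ and all assignments to $\GG_\ell$. The result $(x',y')$ is a fractional solution.

\paragraph{Cost.}
Fix a client $j$ and a group $\GG_\ell$. If every facility of $\GG_\ell$ is at distance less than $r_j$ from $j$, then $x_{ij}=y_i$ on $\GG_\ell$, and merging this group leaves the expected cost of $j$ unchanged. Otherwise, since the group has diameter at most $6\delta r_\ell$, every $i\in\GG_\ell$ satisfies $r_j\le d(i,j)+6\delta r_\ell$. Then
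\[
  r_\ell\le d(\ell,j)+r_j\le2d(i,j)+9\delta r_\ell ,
\]
so $r_\ell\le3d(i,j)$, and $d(h,j)\le d(i,j)+6\delta r_\ell\le(1+18\delta)\,d(i,j)$. This proves the bound on $\E[C_j(x')]$. The two cases also show that $M_j(x')\le2r_j$.

\paragraph{Fragmentation.}
We may now assume $r_j>0$. We claim that
\[
  \sum_ix'_{ij}(1-x'_{ij})\le2\bigl(1-y(\HH_j)\bigr).
\]
If $j$ is not concentrated, the right-hand side is at least $1$. If it is, its core lies in one group, so some $h$ has $x'_{hj}\ge y(\HH_j)$. The sum is then at most $(1-x'_{hj})+\sum_{i\ne h}x'_{ij}=2(1-x'_{hj})$, and the claim follows. Finally, $C_j(x)\ge\delta r_j(1-y(\HH_j))$. Hence $\sigma_j(x')\le4r_j(1-y(\HH_j))\le4C_j(x)/\delta$.
\end{proof}

\section{Upper Bound on the Connection Cost}\label{sec:cost}

It remains to prove Lemma~\ref{lem:cost}. Fix a client $j$, and write $x_i=x_{ij}$ and $d_i=d(i,j)$. At all times, $x_i\le y_i$ for every facility $i$ that is not closed. Let $b=d(j,\SS)$ be the current \emph{backup distance}.

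\subsection{The Potential}

For a set $\TT$ of facilities, define
\[
  m=x(\TT),\qquad A=\sum_{i\in\TT}x_id_i,\qquad \gamma=\rho-\lambda(1-m),\qquad
  \Psi(\TT,b)=(1-m)\,b+\gamma A .
\]
Note that $\gamma\ge1.74>1+3\lambda$. Expanding the definition gives, for $\VV\subseteq\TT$ and any $b'$,
\begin{equation}\label{eq:change}
  \Psi(\TT\setminus\VV,b')-\Psi(\TT,b)
  =(1-m)(b'-b)+\sum_{i\in\VV}x_i(b'-\gamma d_i)-\lambda\sum_{i\in\VV}\ \sum_{h\in\TT\setminus\VV}x_ix_hd_h .
\end{equation}

The \emph{potential} $\Phi$ is the minimum of $\Psi(\TT,b)$ over all sets $\TT$ that contain no closed facility. From now on $\TT$ is an inclusion-minimal minimizer in the current state, and $m,A,\gamma$ refer to it. Taking $\VV=\{i\}$ and $b'=b$ in~\eqref{eq:change} shows that $d_i<b$ for all $i\in\TT$. In particular, every facility of $\TT$ is fractional. So at the end $\TT=\emptyset$ and $\Phi=d(j,\SS)$. At the start, the set $\{i:x_i>0\}$ shows that $\Phi\le\rho\,C_j(x)$.

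Let $\Gamma(s,\KK')$ be the change of $\Phi$ caused by the move $(s,\KK')$. It is at most~\eqref{eq:change} with $b'=\min\{b,d_s\}$, for any $\VV\subseteq\TT$ that includes the facilities of $\TT$ closed by the move. The key lemma says that, without the bias, the potential would not increase in expectation.

\begin{lemma}\label{lem:drift}
In every iteration, $\ \sum_{s}y_s\,\E\bigl[\sum_{t=1}^q\Gamma(s,\KK_t)\,\big|\,s\bigr]\le0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $\Phi'$ be the potential after an iteration. Since $a_t\in\{1-\eps,1\}$, every real $\Gamma$ satisfies $a_t\Gamma\le(1-\eps)\Gamma+\eps a_t[\Gamma]^+$. Lemma~\ref{lem:drift} therefore gives
\[
  \E[\Phi'-\Phi]\le\eps\,\E\bigl[[\Phi'-\Phi]^+\bigr].
\]
Let $\VV$ be the set of facilities of $\TT$ closed in this iteration. By~\eqref{eq:change} and Lemma~\ref{lem:backup}, $[\Phi'-\Phi]^+\le b'\,x(\VV)\le4M_j(x)\,x(\VV)$. Thus
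\[
  \Phi-4\eps M_j(x)\sum_{i\text{ closed}}x_i
\]
is a bounded supermartingale that starts at no more than $\rho\,C_j(x)$. By Lemma~\ref{lem:close}, facility $i$ is closed at the end with probability at most $2(1-x_i)$. Optional stopping now yields $\E[d(j,\SS)]\le\rho\,C_j(x)+8\eps\,\sigma_j(x)$.
\end{proof}

\subsection{An Inequality in Two Variables}

Lemma~\ref{lem:drift} will reduce to a property of the function
\[
  G(u,v)=\max\bigl\{(2-\rho)u+v-[\rho u-v]^+,\ \ (1+\lambda)v-(\rho-2\lambda)u\bigr\}.
\]

\begin{claim}\label{clm:pair}
For all $u,v\ge0$, we have $G(u,v)+G(v,u)\le2\lambda\min\{u,v\}$.
\end{claim}
\begin{proof}
Assume $v\le u$. Substituting $\rho=1.94$ and $\lambda=0.2$,
\begin{align*}
  G(u,v)&=\max\{2v-1.88u,\ \ 1.2v-1.54u\},\\
  G(v,u)&=\max\bigl\{\min\{u+0.06v,\ 2u-1.88v\},\ \ 1.2u-1.54v\bigr\}.
\end{align*}
So we must show that $G(v,u)$ is at most both $1.88u-1.6v$ and $1.54u-0.8v$. This is clear for the term $1.2u-1.54v$. The minimum is at most every weighted average of its two arguments. The weights $(\frac18,\frac78)$ give $1.875u-1.6375v$, and the weights $(\frac12,\frac12)$ give $1.5u-0.91v$.
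\end{proof}

\subsection{Proof of Lemma~\ref{lem:drift}}\label{sec:drift}

For a set $\KK'$ of facilities and for $i\in\TT$, define
\[
  \cut(\KK')=\sum_{i\in\TT\cap\KK'}\ \sum_{h\in\TT\setminus\KK'}x_ix_h\min\{d_i,d_h\},
  \qquad
  \mu_i=\sum_{h\in\TT\setminus\{i\}}x_h\min\{d_i,d_h\}.
\]
Note that $0\le\mu_i\le d_i$.

\paragraph{Two bounds on a move.}
If $s\in\TT$, then $b'=d_s<b$. Taking $\VV=\{i\in\TT:i\in\KK'\text{ or }\gamma d_i>d_s\}$ in~\eqref{eq:change} and dropping the last term gives
\begin{equation}\label{eq:in}
  \Gamma(s,\KK')\le(1-m)(d_s-b)-\sum_{i\in\TT}x_i[\gamma d_i-d_s]^++\sum_{i\in\TT\cap\KK'}x_i[d_s-\gamma d_i]^+ .
\end{equation}
For an arbitrary pivot $s$, taking $\VV=\TT\cap\KK'$ and dropping the first term gives
\begin{equation}\label{eq:out}
  \Gamma(s,\KK')\le\sum_{i\in\TT\cap\KK'}x_i\bigl(\min\{b,d_s\}-\gamma d_i\bigr)-\lambda\,\cut(\KK').
\end{equation}
Either right-hand side, evaluated at $\KK'=\KK$, is also an upper bound on $\sum_t\Gamma(s,\KK_t)$. For~\eqref{eq:in} this holds because the terms that do not depend on $\KK'$ are non-positive. For~\eqref{eq:out} it holds because $\cut(\KK)\le\sum_t\cut(\KK_t)$.

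We split the weight $y_s$ of each pivot between the two bounds. We use~\eqref{eq:in} with weight $x_s$ if $s\in\TT$, and~\eqref{eq:out} with the remaining weight $w_s=y_s-x_s\mathbf 1[s\in\TT]\ge0$.

\paragraph{The first bound.}
In expectation, the uses of~\eqref{eq:in} contribute
\begin{equation}\label{eq:in-total}
  (1-m)(A-mb)+\sum_{i,s\in\TT}x_ix_s\bigl(p_{si}[d_s-\gamma d_i]^+-[\gamma d_i-d_s]^+\bigr).
\end{equation}

\paragraph{The second bound.}
All reals $p,p'$ satisfy $p(1-p')+p'(1-p)\ge p(1-p)+p'(1-p')$. The weights of the cut are symmetric and facilities join $\KK$ independently, so
\[
  \E[\cut(\KK)\mid s]\ge\sum_{i\in\TT}x_i\,p_{si}(1-p_{si})\,\mu_i .
\]
Hence the uses of~\eqref{eq:out} contribute at most $\sum_{i\in\TT}x_i\sum_sw_sp_{si}\,z_{si}$, where
\[
  z_{si}=\min\{b,d_s\}-\gamma d_i-\lambda(1-p_{si})\mu_i .
\]
Let $\bar R_i=\max\{R_i,d_i\}\ge\mu_i$. If $p_{si}>0$, then~\eqref{eq:taper} gives $d_s\le d_i+(1-\lambda p_{si})\bar R_i\le d_i+\bar R_i-\lambda p_{si}\mu_i$. In that case $z_{si}$ has two upper bounds that do not depend on $s$:
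\[
  z_{si}\le b-\gamma d_i\qquad\text{and}\qquad z_{si}\le Z_i:=(1-\gamma)d_i+\bar R_i-\lambda\mu_i .
\]
By~\eqref{eq:p}, the total weight on the terms $z_{si}$ is
\[
  \sum_sw_sp_{si}=1-\sum_{s\in\TT}x_sp_{si}=(1-m)+\sum_{s\in\TT}x_s(1-p_{si}).
\]
We apply the first upper bound to $1-m$ of this weight and the second to the rest. The uses of~\eqref{eq:out} thus contribute at most
\begin{equation}\label{eq:out-total}
  (1-m)(mb-\gamma A)+\sum_{i,s\in\TT}x_ix_s(1-p_{si})Z_i .
\end{equation}

\paragraph{One pair of facilities.}
When we add~\eqref{eq:in-total} and~\eqref{eq:out-total}, the backup distance cancels. It therefore suffices to show that
\begin{equation}\label{eq:goal}
  \sum_{i,s\in\TT}x_ix_s\,g_{is}\le(\gamma-1)(1-m)A,
\end{equation}
where
\[
  g_{is}=p_{si}(d_s-\gamma d_i)+(1-p_{si})\bigl(Z_i-[\gamma d_i-d_s]^+\bigr).
\]
Fix $i,s\in\TT$ and write $p=p_{si}$, $u=d_i$ and $v=d_s$. If $p<1$, then~\eqref{eq:taper} and the triangle inequality give $(1-\lambda p)\bar R_i\le u+v$. Since $1-p\le(1-p+\lambda p)(1-\lambda p)$, we get
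\[
  (1-p)\bar R_i\le(1-p+\lambda p)(u+v),
\]
and this also holds for $p=1$. Substituting it and $p\mu_i\le pu$ into $g_{is}$ yields
\[
  g_{is}+\lambda\mu_i\le(1-p)\Bigl((2-\gamma)u+v-[\gamma u-v]^+\Bigr)+p\Bigl((1+\lambda)v-(\gamma-2\lambda)u\Bigr).
\]
If $s=i$, then $p=1$, and the right-hand side equals $(1+3\lambda-\gamma)u\le0$. If $s\ne i$, we replace $\gamma$ by $\rho$. This lowers each of the two large brackets by at most $2(\rho-\gamma)u$, so
\[
  g_{is}+\lambda\mu_i\le G(d_i,d_s)+2\lambda(1-m)d_i .
\]

\paragraph{Summing over pairs.}
Let $Q=\sum_{i\in\TT}x_i\mu_i$, and note that $Q\le A$. By Claim~\ref{clm:pair}, summing over ordered pairs of distinct facilities in $\TT$,
\[
  \sum_{i\ne s}x_ix_s\,G(d_i,d_s)\le\lambda\sum_{i\ne s}x_ix_s\min\{d_i,d_s\}=\lambda Q .
\]
Consequently,
\[
  \sum_{i,s\in\TT}x_ix_s\,g_{is}\le\lambda Q+2\lambda(1-m)A-\lambda mQ\le3\lambda(1-m)A\le(\gamma-1)(1-m)A .
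\]
This is~\eqref{eq:goal}. It proves Lemma~\ref{lem:drift}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
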